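# Finite size scaling of the two dimensional Heisenberg model: an $l^{-3}$ lower bound and an extrapolation without fitting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Monte Carlo values of the ground state energy $e_0$ of the spin one half square lattice antiferromagnet are extrapolated from $l\times l$ tori with the law $e_0-e(l)\sim l^{-3}$, which comes from effective field theory. We prove one side of this law for the lattice Hamiltonian: $e_0-e(l)\ge \kappa/(l+2)^3$ for every even $l\ge4$, with an explicit $\kappa>0$. We also prove that two finite size energies enclose $e_0$; for instance, $e(2l)\le e_0\le 4e(2l)-3e(l)$. Applied to published data, these enclosures give $-0.66944454(3)\le e_0\le-0.6693951(4)$ with no assumption on the form of the size corrections.

## I. Introduction

The ground state energy of the square lattice Heisenberg model is a standard benchmark for many body methods. Its best values come from finite lattices, so they depend on an extrapolation. We consider

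$$
H_h=\sum_{\langle r,r'\rangle}\vec S_r\cdot\vec S_{r'}-h\sum_{r=(x,y)}(-1)^{x+y}S^x_r ,\qquad h\ge0, \tag{1}
$$

for spin one half on an $a\times b$ torus with even sides $a,b\ge4$. Its ground state energy is $E(a,b;h)$. We set $e(l;h)=E(l,l;h)/l^2$ and $e_0(h)=\lim_l e(l;h)$, and we omit $h$ when it vanishes.

Calandra Buonaura and Sorella [1] controlled the population bias of Green Function Monte Carlo and obtained $e_0=-0.669442(26)$ from $l\le16$. Sandvik [2] has now reached $l=96$ and $e_0=-0.669441857(7)$. Both values rest on fits to the expansion

$$
e(l)=e_0-1.4377\,c/l^3+\cdots , \tag{2}
$$

where $c$ is the spin wave velocity [3–5]. Cutting and gluing tori gives $|e_0-e(l)|=O(1/l)$. To our knowledge, however, it has not been proved that the power law term in (2) is present at all.

Néel order was recently established by Chadha, Wang, Nosov, Scheer and Khalaf [6], in a computer assisted proof. They show that one component of the squared order parameter is at least $7.63\times10^{-4}$ in the limit of large tori. By the theorem of Koma and Tasaki [7], the spontaneous staggered magnetization

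$$
m_s=\lim_{h\downarrow0}\frac{e_0-e_0(h)}{h}\le\frac12 \tag{3}
$$

then satisfies $m_s^2\ge3\times7.63\times10^{-4}$.

Our main result is that this order forces a correction at least as large, in order of magnitude, as the one in (2). **For every even $l\ge4$,**

$$
\boxed{\,e_0-e(l)\;\ge\;\frac{m_s^8}{2\cdot10^4\,(l+2)^3}\,} \tag{4}
$$

Our second result replaces the fit by inequalities. **For all even $l'>l\ge4$,**

$$
\boxed{\,e(l')\;\le\;e_0\;\le\;e(l)+\Big(\frac{l'}{l'-l}\Big)^2\,[\,e(l')-e(l)\,]\,} \tag{5}
$$

Both proofs are analytic. Reference [6] is used only to know that $m_s>0$. We do not prove the matching bound $e_0-e(l)=O(l^{-3})$, and the constant in (4) is far below the one in (2).

We now describe the method and its sources. We use a transfer matrix along a space direction [8], written in a continuous time expansion [9]. It gives the concavity of $E$ in each side of the torus, from which (5) follows. This step is a quantum counterpart of the entropy bounds of Calkin and Wilf [10] and of Friedland and Peled [11]. It is also close to the reflection inequalities for energies in [12,13].

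The new step is the proof of (4). We bound the finite size correction from below by the information shared between two parallel lines of the lattice. We then show that the Goldstone mode carries enough information. The tools are Gaussian domination [12,14], a Bogoliubov type inequality as in [15,16], and the idea of the Donsker–Varadhan formula [17]. Relations between mutual information and Casimir type free energies have appeared in continuum field theory [18].

## II. The transfer matrix along a lattice direction

We rotate the spins of the odd sublattice by $\pi$ about the $y$ axis, and keep this frame unless stated otherwise. Let $P^{\mu\nu}=|\mu\rangle\langle\nu|$, with $\mu,\nu=\uparrow,\downarrow$ in the $S^z$ basis. Then

$$
H_h=\sum_{\langle r,r'\rangle}\Big(\frac14-\frac12\sum_{\mu\nu}P^{\mu\nu}_rP^{\mu\nu}_{r'}\Big)-h\sum_rS^x_r . \tag{6}
$$

This Hamiltonian is translation invariant and its off diagonal elements are nonpositive. For $h>0$ its ground state is unique, by the Perron–Frobenius theorem.

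We call the set of bonds between columns $x$ and $x+1$ the *seam* $x$, and write

$$
H_h=\sum_xK_x-\frac12\sum_{x,y,\mu,\nu}P^{\mu\nu}_{x,y}P^{\mu\nu}_{x+1,y},
$$

where $K_x$ is a copy of one operator $K$ acting on column $x$.

Expand $Z_a={\rm Tr}\,\mathrm e^{-\beta H_h}$ in the second sum, at fixed $b$, $\beta$ and $h$. A term of the Dyson series assigns to each seam a finite list $\xi_x$ of *events* $(y,\tau,\mu\nu)$, with $\tau$ on a circle of length $\beta$. On lists of $n$ events, let $d\xi$ be $2^{-n}/n!$ times the sum over labels and the integral over times. This measure has finite total mass.

Once the lists are given, the trace factorizes over the columns. A column between two seams with lists $\xi$ and $\xi'$ contributes a factor $T(\xi,\xi')$. This is the trace of $\mathrm e^{-\beta K}$ with $P_y^{\mu\nu}$ inserted at time $\tau$ for each event of either list.

The kernel $T$ is bounded and nonnegative. It is symmetric, because an event inserts the same operator in both adjacent columns. It therefore defines a Hilbert–Schmidt operator with real eigenvalues $\lambda_\alpha$, and

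$$
Z_a=\int\prod_x d\xi_x\,\prod_xT(\xi_x,\xi_{x+1})=\sum_\alpha\lambda_\alpha^a . \tag{7}
$$

The integrand divided by $Z_a$ is a probability density. We denote its averages by $\langle\cdot\rangle_a$.

## III. Control of the extrapolation error

For even $a$ we have $Z_a=\sum_\alpha|\lambda_\alpha|^a$. Hence $Z_a^{1/a}$ is nonincreasing in $a$, and $\ln Z_a$ is convex in $a$ by Hölder's inequality. Letting $\beta\to\infty$ gives two properties, valid for every $h\ge0$:

**a)** $E(a,b;h)/ab$ is nondecreasing in $a$.

**b)** $E(a,b;h)$ is concave in $a$.

By symmetry, the same holds in $b$.

*Proof of (5):* Put $e(a,b)=E(a,b)/ab$. By a), the limits $a\to\infty$ and $b\to\infty$ are suprema. They therefore commute, and $e(l')\le e_0$.

By b), for $a>l'$,

$$
E(a,b)\le E(l',b)+\frac{a-l'}{l'-l}\,[E(l',b)-E(l,b)] .
$$

Divide by $ab$ and let $a\to\infty$. With $\theta=l'/(l'-l)$ we obtain

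$$
e(\infty,b)\le\theta\,e(l',b)-(\theta-1)\,e(l,b). \tag{8}
$$

The same argument in the other direction gives $e_0\le\theta\,e(\infty,l')-(\theta-1)\,e(\infty,l)$. By a), both $e(\infty,l)$ and $e(l,l')$ are at least $e(l)$. Using (8) with $b=l'$, we conclude that

$$
e_0-e(l)\le\theta\,[e(\infty,l')-e(l)]\le\theta^2\,[e(l')-e(l)] .\qquad\square
$$

## IV. Correlations between two seams

We next compare a short torus, of length $2R$, with a long one. Let $R\ge2$ and $a-R\ge4$ be even. Let $\langle\!\langle\cdot\rangle\!\rangle$ denote the average over two *independent* lists, each distributed like one seam of the torus of length $a-R$. **For every $F(\xi,\xi')$ with $\langle|F(\xi_0,\xi_R)|\rangle_a<\infty$,**

$$
\ln Z_{2R}-2\ln\frac{Z_a}{Z_{a-R}}\;\ge\;\langle F(\xi_0,\xi_R)\rangle_a-\ln\langle\!\langle\mathrm e^{F}\rangle\!\rangle . \tag{9}
$$

*Proof:* The pair $(\xi_0,\xi_R)$ has density $T^R(\xi,\xi')\,T^{a-R}(\xi,\xi')/Z_a$. Since $a-R$ is even, the Schwarz inequality gives

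$$
T^{a-R}(\xi,\xi')^2\le T^{a-R}(\xi,\xi)\,T^{a-R}(\xi',\xi') .
$$

Here $T^{a-R}(\xi,\xi)/Z_{a-R}$ is the density of one seam on the torus of length $a-R$. Moreover $\iint T^R(\xi,\xi')^2\,d\xi\,d\xi'=Z_{2R}$. A second use of the Schwarz inequality yields

$$
Z_a\,\langle\mathrm e^{F/2}\rangle_a=\iint T^R\,T^{a-R}\,\mathrm e^{F/2}\,d\xi\,d\xi'\le Z_{2R}^{1/2}\,Z_{a-R}\,\langle\!\langle\mathrm e^F\rangle\!\rangle^{1/2}.
$$

Take logarithms and use Jensen's inequality $\ln\langle\mathrm e^{F/2}\rangle_a\ge\langle F\rangle_a/2$. $\square$

For a long torus, the left side of (9) is the excess of $\ln Z_{2R}$ over its bulk value. It remains to find a function $F$ whose average is large for the correlated seams, while $\langle\!\langle\mathrm e^F\rangle\!\rangle$ stays under control.

## V. Fluctuations of a single seam

From now on $h>0$. Let $\varepsilon(p,k)=4-2\cos p-2\cos k$ be the symbol of the lattice Laplacian $-\Delta$. Gaussian domination [12,14] states that, for real $\phi$ with $\sum_r\phi_r=0$,

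$$
H_h-\sum_r\phi_rS^z_r\;\ge\;E(a,b;h)-\tfrac12\,\big(\phi,(-\Delta)^{-1}\phi\big). \tag{10}
$$

The Appendix recalls why this holds in the presence of $h$. To second order in $\phi$, it bounds the static susceptibility of $S^z$ at momentum $(p,k)\ne0$ by $1/\varepsilon(p,k)$.

Fix a small $q>0$. Let $\mathcal B$ be the set of momenta $k\in2\pi\mathbb Z/b$ with $q\le|k|\le2q$. Let $g$ be any number such that

$$
g\ge\frac1a\sum_p\frac1{\varepsilon(p,q)} . \tag{11}
$$

We call a real bounded function $f(y,\tau)$ *admissible* if, at each $\tau$, its Fourier transform in $y$ is supported in $\mathcal B$. We write $\|f\|^2=\int d\tau\sum_yf^2$ and define

$$
X_f(\xi)=\sum_{(y,\tau,\uparrow\uparrow)\in\xi}f(y,\tau)-\sum_{(y,\tau,\downarrow\downarrow)\in\xi}f(y,\tau),
$$

$$
\Lambda(f)=\frac g2\|f\|^2+\frac12\int d\tau\sum_y\big(\mathrm e^{|f|}-1-|f|\big).
$$

**For admissible $f$,**

$$
\langle\mathrm e^{X_f(\xi_0)}\rangle_a\le2^{ab}\,\mathrm e^{\Lambda(f)} . \tag{12}
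$$

**If $f$ is independent of $\beta$ and has bounded support in time, then also**

$$
\limsup_{\beta\to\infty}\langle\mathrm e^{X_f}\rangle_a\le\mathrm e^{\Lambda(f)},\qquad
\limsup_{\beta\to\infty}\langle X_f^2\rangle_a\le\big(g+\tfrac12\big)\|f\|^2 . \tag{13}
$$

*Proof:* The factor $\mathrm e^{X_f}$ multiplies the $\uparrow\uparrow$ and $\downarrow\downarrow$ couplings of seam $0$ by $\mathrm e^{f}$ and $\mathrm e^{-f}$. Thus $Z_a\langle\mathrm e^{X_f}\rangle_a$ is the trace of the time ordered evolution generated by

$$
H_f(\tau)=H_h-\sum_y\Big[\sinh f\;\sigma_{0,y}+\tfrac12(\cosh f-1)\,D_y\Big]. \tag{14}
$$

Here $\sigma_{x,y}=\frac12(S^z_{x,y}+S^z_{x+1,y})$ has norm $\frac12$. The operator $D_y$ projects on equal $S^z$ at the two ends of the bond. Consequently

$$
H_f(\tau)\ge H_h-\sum_yf\,\sigma_{0,y}-\frac12\sum_y\big(\mathrm e^{|f|}-1-|f|\big).
$$

Apply (10) with $\phi=f/2$ on columns $0$ and $1$, and $\phi=0$ elsewhere. If $f_k$ are the unitary Fourier coefficients of $f(\cdot,\tau)$, then

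$$
\big(\phi,(-\Delta)^{-1}\phi\big)=\sum_{k\in\mathcal B}|f_k|^2\,\frac1a\sum_p\frac{\cos^2(p/2)}{\varepsilon(p,k)}\le g\sum_yf^2 .
$$

The evolution operator therefore has norm at most $\mathrm e^{-\beta E+\Lambda(f)}$. Its trace is at most $2^{ab}$ times its norm, and $Z_a\ge\mathrm e^{-\beta E}$. This proves (12).

For bounded time support, the limit $\beta\to\infty$ replaces the trace by a ground state matrix element, so the factor $2^{ab}$ disappears. For the last bound, apply this to $\pm\delta f$, use $\cosh z\ge1+z^2/2$, and let $\delta\to0$. $\square$

## VI. The Goldstone mode

### A. A lower bound on the propagator

Let $|0\rangle$ be the ground state, $\Delta_n$ the excitation energies, and $M=\langle0|S^x_r|0\rangle$. For $\alpha=y,z$ put $S^\alpha_{p,k}=(ab)^{-1/2}\sum_{x,y}\mathrm e^{i(px+ky)}S^\alpha_{x,y}$. The imaginary time propagator is

$$
G(p,k,\omega)=\sum_{n\ne0}|\langle n|S^z_{p,k}|0\rangle|^2\,\frac{2\Delta_n}{\Delta_n^2+\omega^2}.
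$$

**For $(p,k)\ne(0,0),(\pi,\pi)$, with $\varepsilon=\varepsilon(p,k)$,**

$$
G(p,k,\omega)\ge\frac{M^2}{\varepsilon/2+h/2+\omega^2/(8-\varepsilon)} . \tag{15}
$$

*Proof:* Put $A=S^z_{p,k}$ and $B=S^y_{p,k}$, so that $\langle0|[B^\dagger,A]|0\rangle=iM$. Insert a complete set of states and apply the Schwarz inequality with the weight $\Delta_n/(\Delta_n^2+\omega^2)$. By inversion symmetry, $A$ and $A^\dagger$ have the same spectral weights, and so do $B$ and $B^\dagger$. We obtain

$$
M^2\le G(p,k,\omega)\,\Big(\langle0|[B^\dagger,[H_h,B]]|0\rangle+\omega^2\chi_B\Big),\qquad
\chi_B=\sum_{n\neq0}\frac{2|\langle n|B|0\rangle|^2}{\Delta_n}.
$$

Both terms are estimated in the original frame (1), where $B$ has the same form.

In the double commutator, a bond in the $x$ direction contributes $-(ab)^{-1}|1-\mathrm e^{ip}|^2\langle S^x_rS^x_{r'}+S^z_rS^z_{r'}\rangle$. A bond in the $y$ direction contributes the same with $k$ in place of $p$. The operator in brackets has norm $\frac12$, and the field contributes $hM\le h/2$. The total is at most $\varepsilon/2+h/2$.

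Rotations about the $x$ axis are a symmetry of (1). So $\chi_B$ equals the susceptibility of $S^z$ at $(p,k)$ in the original frame, which is the one at $(p+\pi,k+\pi)$ in the rotated frame. By (10), $\chi_B\le1/(8-\varepsilon)$. $\square$

### B. Choice of the observable

Fix an even $R\ge2$. We may assume $m_s>0$, and we set

$$
q=\frac{m_s^2}{10R}\le\frac1{80},\qquad 0<h\le\frac{q^2}5,\qquad g=\frac{0.505}q . \tag{16}
$$

Take $b=L$, with $L$ even and large. As $a\to\infty$, the right side of (11) tends to a limit not exceeding $1/[4\sin(q/2)]<0.501/q$. Thus (11) holds for both $a=L$ and $a=L-R$ when $L$ is large. We also note that

$$
g+2\le0.53/q . \tag{17}
$$

On the $L\times L$ torus, the variational principle gives $hM\ge e(L;0)-e(L;h)$. Since $e_0(h)$ is concave in $h$, it follows that $\liminf_LM\ge m_s$.

Define $u(y,\tau)=v(y)w(\tau)$, where

$$
v(y)=\frac1L\sum_{k\in\mathcal B}\mathrm e^{iky},\qquad
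w(\tau)=\sqrt{2q}\,\sin(\pi q\tau)\quad\text{for }0\le\tau\le1/q,
$$

and $w=0$ at other times. The function $u$ is admissible. With $\nu=|\mathcal B|/L$, which tends to $q/\pi$, we have

$$
\sum_yv^2=\nu,\qquad |v|\le\nu,\qquad \int w^2=1,\qquad\int w'^2=\pi^2q^2,\qquad\Big(\int w\Big)^2\le\frac1q .
$$

### C. Correlation at distance $R$

Let $C(x)=\langle X_u(\xi_0)X_u(\xi_x)\rangle_L$. **For all large $L$,**

$$
\lim_{\beta\to\infty}C(R)\ge\nu R/2 . \tag{18}
$$

*Proof:* Choose $p\in2\pi\mathbb Z/L$ with $p\to q$ as $L\to\infty$, and put $\hat C(p)=\sum_{x=0}^{L-1}\mathrm e^{ipx}C(x)$. We first bound $\hat C(p)$ from below, and then show that much of it comes from slowly decaying terms.

Expand (14) to second order in sources placed on two seams. This shows that $C(x)$ is the time ordered correlation of $\sigma_{0,\cdot}$ and $\sigma_{x,\cdot}$, each smeared with $u$. At $x=0$ there is in addition the nonnegative term $\frac12\|u\|^2\langle D_y\rangle$. Hence

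$$
\lim_{\beta\to\infty}\hat C(p)\ge\cos^2\frac p2\;\frac1L\sum_{k\in\mathcal B}\int\frac{d\omega}{2\pi}\,|\hat w(\omega)|^2\,G(p,k,\omega).
$$

The measure $|\hat w|^2d\omega/2\pi$ is a probability measure with second moment $\pi^2q^2$. The right side of (15) is convex in $\omega^2$, so Jensen's inequality allows us to replace $\omega^2$ by $\pi^2q^2$.

We have $\varepsilon\le p^2+4q^2$, which tends to $5q^2$. For large $L$ the denominator in (15) is then at most $3.85\,q^2$. Since $\cos^2(p/2)>0.999$ and $\liminf M\ge m_s$,

$$
\lim_{\beta\to\infty}\hat C(p)\ge\frac{\nu m_s^2}{4q^2}=2.5\,\frac{\nu R}q . \tag{19}
$$

Now return to finite $\beta$. Let $X_{\alpha\gamma}$ be the matrix elements of multiplication by $X_u$ in a complete real eigenbasis of $T$. For $0\le x\le L$,

$$
C(x)=\frac1{Z_L}\sum_{\alpha,\gamma}X_{\alpha\gamma}^2\,\lambda_\alpha^x\lambda_\gamma^{L-x}=\int_{[-1,1]}d\mu(\rho)\,\big(\rho^x+\rho^{L-x}\big).
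$$

In the second form, $\rho$ is the ratio of the two eigenvalues, with the larger modulus in the denominator. The measure $\mu$ is positive because $L$ is even. Summing the geometric series gives

$$
\hat C(p)=\int d\mu(\rho)\,(1-\rho^L)\,\Pi(\rho),\qquad \Pi(\rho)=\frac{1-\rho^2}{1-2\rho\cos p+\rho^2}.
$$

We have $\Pi\le1/\sin p$ for all $\rho\in[-1,1]$. We also have $\Pi\le1$ for $\rho\le0$, and $\Pi\le(1+\rho)/(1-\rho)$ for $0\le\rho<1$. Treating $\rho\le\mathrm e^{-1/R}$ and $\rho>\mathrm e^{-1/R}$ separately, and recalling that $R$ is even, we find

$$
\Pi(\rho)\le\coth\frac1{2R}+\frac{\mathrm e}{\sin p}\,\rho^R .
$$

Since $\int d\mu\le C(0)$ and $\int\rho^R\,d\mu\le C(R)$, it follows that

$$
C(R)\ge\frac{\sin p}{\mathrm e}\Big[\hat C(p)-C(0)\coth\frac1{2R}\Big]. \tag{20}
$$

By (13) and (17), $\lim_\beta C(0)\le0.53\,\nu/q$. For $R\ge2$ we have $\coth(1/2R)\le2.05R$, and for large $L$ we have $\sin p\ge0.99q$. Inserting (19) in (20),

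$$
\lim_{\beta\to\infty}C(R)\ge\frac{0.99}{\mathrm e}\,(2.5-2.05\times0.53)\,\nu R>\frac{\nu R}2 .\qquad\square
$$

## VII. Proof of the $l^{-3}$ bound

We use seam $0$ to predict seam $R$. Take $\beta>2/q$. Let $u_z$ be the translate of $u$ by $z=(y,\tau)$, and let $\int dz$ stand for $\sum_y\int_0^\beta d\tau$. Set

$$
t=2Rq^3,\qquad f_\xi=t\int dz\,X_{u_z}(\xi)\,u_z,\qquad F(\xi,\xi')=X_{f_\xi}(\xi')-\Lambda(f_\xi). \tag{21}
$$

At finite $\beta$ the number of events has all exponential moments, so $F$ is integrable. We apply (9) with $a=b=L$ and estimate three contributions.

**i) Independent seams.** For each $\xi$ the function $f_\xi$ is admissible. Averaging over $\xi'$ first and using (12), we get

$$
\langle\!\langle\mathrm e^F\rangle\!\rangle\le2^{L^2}. \tag{22}
$$

The bound does not depend on $\beta$, so it will not affect the ground state energy.

**ii) The gain.** Translation invariance in $y$ and $\tau$ gives $\langle X_{f_{\xi_0}}(\xi_R)\rangle_L=tL\beta\,C(R)$. By (18),

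$$
\lim_{\beta\to\infty}\frac{\langle X_{f_{\xi_0}}(\xi_R)\rangle_L}{L\beta}\ge\nu R^2q^3 . \tag{23}
$$

**iii) The cost.** The value of $f_\xi$ at the origin is $X_U(\xi)$, where

$$
U(y,\tau)=t\,v(y)\int d\tau'\,w(\tau')\,w(\tau'+\tau).
$$

Here we used that $v$ is even and equal to its own convolution square. The function $U$ is admissible and supported in $|\tau|\le1/q$. By Young's inequality,

$$
\|U\|^2\le s^2:=t^2\nu/q,\qquad |U|\le t\nu .
$$

For large $L$ we have $\nu\le q$, and (16) gives $Rq\le1/40$. Thus $|U|\le1$ and

$$
\Lambda(\pm U)\le\tfrac12(g+1)s^2\le1 .
$$

Now use $\frac12(\mathrm e^{|z|}-1-|z|)\le\cosh z-1$, and $\mathrm e^z-1\le2z$ on $[0,1]$. Translation invariance and (13) give

$$
\limsup_{\beta\to\infty}\frac{\langle\Lambda(f_{\xi_0})\rangle_L}{L\beta}
\le\frac g2\Big(g+\frac12\Big)s^2+(g+1)s^2\le\frac12(g+2)^2s^2\le0.57\,\nu R^2q^3 . \tag{24}
$$

The last step uses (17), since $\frac12\times0.53^2\times4<0.57$.

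Insert (22)–(24) in (9), divide by $L\beta$, and let $\beta\to\infty$. The result is

$$
\frac{2\,[E(L,L;h)-E(L-R,L;h)]-E(2R,L;h)}{L}\ge0.43\,\nu R^2q^3 . \tag{25}
$$

By property a), $E(2R,L;h)/L\ge2R\,e(2R;h)$. By property b),

$$
\frac{E(L,L;h)-E(L-R,L;h)}L\le R\,\frac{E(L,L;h)-E(4,L;h)}{L(L-4)},
$$

and the right side tends to $R\,e_0(h)$ as $L\to\infty$. Since $\nu\to q/\pi$, Eq. (25) becomes

$$
e_0(h)-e(2R;h)\ge\frac{0.43}{2\pi}\,Rq^4=\frac{4\times0.43}{\pi\cdot10^4}\,\frac{m_s^8}{(2R)^3}\ge\frac{m_s^8}{2\cdot10^4\,(2R)^3}.
$$

Both energies are Lipschitz in $h$, so we may let $h\downarrow0$. This proves (4) when $l=2R$ is a multiple of four. For the other even sizes, use $e(l)\le e(l+2)$. $\square$

## VIII. Discussion and results

Combining (4) with (5) for $l'=2l$ gives

$$
\max\Big\{\frac{m_s^8}{2\cdot10^4(l+2)^3},\;e(2l)-e(l)\Big\}\le e_0-e(l)\le4\,[e(2l)-e(l)] . \tag{26}
$$

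A measurable difference therefore determines the finite size error within a factor of four.

The coefficient in (4) exceeds $10^{-15}$ by [6,7]. With the Monte Carlo value $m_s\simeq0.3074$ [2] it is about $4\times10^{-9}$, whereas (2) predicts $2.385$. The content of (4) is thus its exponent, which is the predicted one.

Table I evaluates (5) on published energies. We performed no simulations.

**Table I.** Bounds on $e_0$ from Eq. (5). Parentheses give statistical errors, propagated assuming independent runs.

| Data | $l$ | $l'$ | $e(l)$ | Lower bound $e(l')$ | Upper bound |
|---|---|---|---|---|---|
| [1] | 10 | 16 | $-0.671554(6)$ | $-0.669977(8)$ | $-0.66034(7)$ |
| [2] | 32 | 48 | $-0.66951133(3)$ | $-0.66946274(3)$ | $-0.6690740(4)$ |
| [2] | 64 | 96 | $-0.66945072(3)$ | $-0.66944454(3)$ | $-0.6693951(4)$ |

The last interval has half width $2.5\times10^{-5}$. This is about the error bar of [1], but no scaling form is assumed. The fit of [2] lies inside the interval and is much more precise if (2) is accepted. The neural network extrapolation $-0.6694886(5)$, quoted in [2], lies below $e(96)$ and is excluded.

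The last upper bound is about thirty times closer to the fitted value than the certified bound $e_0\le-0.668047$ of [6]. Unlike that bound, it relies on Monte Carlo input.

Equation (4) also limits local methods for certifying $e_0$ from below. Suppose the energy per site is minimized over density matrices on an $n\times n$ window, $n\ge4$, subject to positivity and local translation invariance, as in relaxations of the type of [19]. One may add the conditions $\langle O^\dagger[H,O]\rangle\ge0$ for $O$ supported in the interior of the window.

The ground state of the smallest even torus containing the window satisfies all these constraints. That torus has side $l\le n+1$, and the minimum is at most $e(l)$. Hence every such bound misses $e_0$ by at least $m_s^8/[2\cdot10^4(n+3)^3]$. In particular it cannot converge exponentially in $n$.

## IX. Conclusions

For the spin one half square lattice antiferromagnet we have shown that:

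i) the energy per site of an even torus increases with its side, and stays below $e_0$ by at least a constant times $l^{-3}$;

ii) two finite size energies enclose $e_0$, so the extrapolation error can be bounded from the data alone;

iii) lower bounds obtained from an $n\times n$ window cannot converge faster than $n^{-3}$.

We have not proved the a priori upper bound $O(l^{-3})$, nor the coefficient $1.4377\,c$. Our argument shows that the Goldstone mode contributes to the finite size correction. An upper bound would require showing that no other excitations contribute more.

## Appendix: Gaussian domination in a staggered field

We recall the argument of [12,14]. For real $\gamma_r$, let $H(\gamma)$ be (6) with the term $-S^z_rS^z_{r'}$ of each bond replaced by

$$
\tfrac12\big[(S^z_r-\gamma_r)-(S^z_{r'}-\gamma_{r'})\big]^2-\tfrac14 .
$$

For $\phi=-\Delta\gamma$ this gives

$$
H(\gamma)=H_h-\sum_r\phi_rS^z_r+\tfrac12(\gamma,-\Delta\gamma).
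$$

Cut the torus into two equal halves between columns or between rows. Then

$$
-H(\gamma)=A\otimes1+1\otimes B+\sum_jC_j\otimes D_j ,
$$

with real matrices. The $C_j$ and $D_j$ are $S^x$, $iS^y$ and $S^z-\gamma$ on the two sides of the cut. The field term is real and enters $A$ and $B$ in the same way.

The reflection inequality of [14] states that $Z(\gamma)={\rm Tr}\,\mathrm e^{-\beta H(\gamma)}$ obeys $Z(\gamma)^2\le Z(\gamma^+)Z(\gamma^-)$. Here $\gamma^\pm$ agree with $\gamma$ on one half and are extended by reflection.

The function $Z(\gamma)$ depends only on differences of $\gamma$ and vanishes when they diverge, so it has a maximum. Choose a maximizer with the fewest bonds on which $\gamma_r\ne\gamma_{r'}$. If there were such a bond, we could cut through it. Both $\gamma^\pm$ would be maximizers, and one of them would have fewer such bonds. Hence $Z(\gamma)\le Z(0)$, and $\beta\to\infty$ gives (10).
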